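\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sym}{sym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\sloppy
\title{A sharp energy gap for $p$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small\noindent{\bf Abstract.} For $p\ge m$, we prove that no nonconstant
$p$-harmonic map $S^m\to S^k$ has less energy than the equator. More
generally, this holds for domains with $\Ric\ge m-1$ and targets with
sectional curvature $\le1$, and we identify all cases of equality. As a
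consequence, we obtain the least energy of an $m$-harmonic bubble, and the
optimal small energy threshold for regularity of minimizers in the first
dimension that admits singularities. The proof couples an improved Kato
inequality with a sharp Gagliardo-Nirenberg inequality in the possibly
non-integer dimension $p$.\\[2mm]
{\bf MSC 2020.} 58E20; 53C43; 35J92.}
\end{minipage}
\end{center}

\section{Introduction and statement of results}

A gap theorem says that a solution of a geometric variational problem is
either trivial or has a definite size. For harmonic maps, a classical instance
is due to Sealey \cite{Se}, who measures size by the maximum of the gradient.
In blow-up analysis, the size that matters is the energy. The least energy of
a nonconstant solution on a sphere decides when a sequence can lose
compactness, and how much energy a singularity must carry.

Improved Kato inequalities, in turn, are a tool from regularity theory.
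Following work of Schoen and Uhlenbeck \cite{SU} and Okayasu \cite{Ok} for
harmonic maps, and of Chang, Chen, and Wei \cite{CCW} for $p$-harmonic
functions, Gastel \cite{Ga} proved such an inequality for $p$-harmonic maps.
He inserted it into the Bochner formula on a sphere and compared the result
with the stability inequality. This excludes certain minimizing tangent maps,
and with them point singularities in a Cosserat model of elasticity.

Here we apply that idea to maps which need not be stable, and find that it
leads to the optimal constant in the energy gap. The role of the stability
inequality is taken by a functional inequality on the domain.

Let us fix the setting. Throughout, $M$ is a closed connected Riemannian
manifold of dimension $m\ge2$, and $N$ is a Riemannian manifold, with
\begin{equation}\label{curv}
  \Ric_M\ge m-1,\qquad \sec_N\le1 .
\end{equation}
The reader may think of unit spheres $M=S^m$ and $N=S^k$. For $p\ge2$, a
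{\em $p$-harmonic map\/} is a critical point $u\in C^1(M,N)$ of
$E^p(u):=\int_M|Du|^p$, that is, a weak solution of
\[
  \sum_i\nabla_i(|Du|^{p-2}\partial_iu)=0 .
\]
Such a map is smooth on the open set where $Du\ne0$. If $p>m$, or if $p=m$
and $N$ is a sphere, all weak solutions in $W^{1,p}$ are of class $C^1$, see
\cite{HL}, \cite{TW}. We write $\fint$ for mean values, and $\|\cdot\|_r$ for
the $L^r$-norm with respect to normalized volume.

The equator $S^m\to S^k$, $k\ge m$, is $p$-harmonic with $|Du|^2=m$. Our
question is whether a nonconstant $p$-harmonic map can have smaller energy.
For $m=p=2$, it cannot. Harmonic $2$-spheres are branched minimal immersions,
and the Gauss-Bonnet theorem bounds their area from below. No such argument is
available for other $(m,p)$. Even in the conformally invariant case $p=m\ge3$,
there are $m$-harmonic self-maps of $S^m$ that are not conformal \cite{XY}.

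Some cases are elementary. A surjective map $S^m\to S^m$ has at least the
energy of the identity if $p\ge m$, by the area formula. A map $S^m\to S^k$
with mean value $0$ has at least the energy of the equator, by Poincar\'e's
inequality. For harmonic self-maps of nonzero degree, the conformal group can
be used to reduce to that case, see Ramanathan \cite{Ra}. None of this
covers a general null-homotopic map, and for $k>m$ there are no others.
Accordingly, the recent lower bounds of Li \cite{Li} for $p=2$ contain a
factor $1-|\fint u|^2$.

For general $p$-harmonic maps, the closest earlier work known to us is the
study of gap phenomena by Matei \cite{Ma}. Gaps above the lowest nontrivial
level have been found by Lamm, Malchiodi, and Micallef \cite{LMM} for
$\alpha$-harmonic maps $S^2\to S^2$, and by Martino, Mazowiecka, and Rodiac
\cite{MMR} for a free boundary problem. The first bubble energy for
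$m$-harmonic maps is the compactness threshold in current min-max theory, see
\cite{MMS}, \cite{EI}. To our knowledge, its value has not been determined for
$m\ge3$ and targets $S^k$.

We call $u:M\to N$ {\em standard\/} if $M$ has constant curvature $1$ and $u$
is a totally geodesic isometric immersion. If $p=m$ and $M=S^m$, we also allow
such an immersion to be precomposed with a M\"obius transformation. Our main
theorem collects Propositions \ref{gap1}, \ref{gap2}, and \ref{equal} below.

\begin{theorem}[sharp gap]\label{main}
  Assume \eqref{curv}, and let $u:M\to N$ be a nonconstant $p$-harmonic map.

  (i) If $p\ge m$ and $p>2$, then
  \[ \fint_M|Du|^p\ge m^{p/2}. \]

  (ii) If $m\ge4$ and $2\le p<m$, then
  \[ \fint_M|Du|^m\ge m^{m/2}. \]

  In both cases, equality holds if and only if $u$ is standard.
\end{theorem}

For $p<m$, part (ii) controls the scale invariant norm rather than the energy.
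It is natural to ask whether (i) survives for such $p$, and how far away the
next energy level is. For maps between spheres, we have a partial answer to
both questions.

\begin{theorem}[the lowest level is isolated]\label{iso}
  For $k\ge m\ge3$ and $p_0\ge m$, there is $\eps>0$ with the following
  property. If $|p-p_0|<\eps$ and $u:S^m\to S^k$ is a nonconstant $p$-harmonic
  map with $\fint|Du|^p<(1+\eps)m^{p/2}$, then $u$ is standard.
\end{theorem}

In particular, (i) holds for maps $S^m\to S^k$ also if $p$ is slightly smaller
than $m$. We do not prove it for all $p<m$. The case of harmonic maps with
$m\ge3$ remains open, and so does (ii) for $m=3$.

A few words on the origin of our tools. The optimal constant in Gastel's form
of the Kato inequality was found by Mazowiecka and Mi\'skiewicz \cite{MM} for
$m=2$, and by Gastel, Mazowiecka, and Mi\'skiewicz \cite{GMM} in general. We
need a version with two terms, like the mixed inequalities for $m=2$ in
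\cite{MM} and in the work \cite{MMT} of Mazowiecka, Mi\'skiewicz, and
Tokarczuk. Powers of $|Du|$ are used as weights in \cite{GMM} and \cite{MMT},
too. Deriving a sharp gap from a Kato inequality and a Sobolev inequality is
familiar from Yang-Mills theory \cite{GKS}. In our problem, that scheme misses
the optimal constant when $p=m$. The new observation is that, for one
particular weight, the Bochner formula produces exactly the three integrals in
an inequality of Del Pino and Dolbeault \cite{DD}, taken in dimension $p$.

The sections are arranged as follows. Section~\ref{s:ex} describes the
standard maps, which dictate the form of every estimate.
Section~\ref{s:kato} contains the Kato inequality and the Bochner formula. In
Section~\ref{s:sob}, we treat $p$ near $2$, where Sobolev's inequality is good
enough. Section~\ref{s:gn} handles all remaining exponents, and
Section~\ref{s:eq} discusses equality. In Section~\ref{s:appl}, we draw
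consequences for bubbles and singularities. Theorem~\ref{iso} is proved in
Section~\ref{s:iso}.

\section{The standard examples}\label{s:ex}

For any map $u$, we abbreviate
\[
  w:=|Du|,\qquad W:=w/\sqrt m,\qquad M_+:=\{x\in M:w(x)>0\}.
\]
With $r:=\max\{m,p\}$, Theorem~\ref{main} then claims $\|W\|_r\ge1$. Given an
orthonormal basis $e_1,\dots,e_m$ of $T_xM$, we write $u_i$ and $w_i$ for the
derivatives in direction $e_i$, and $h_{ij}:=\nabla Du(e_i,e_j)=h_{ji}$. On
$M_+$, we let
\[
  \zeta:=\frac1w\sum_iw_iu_i,\qquad\mbox{so that }|\zeta|\le|Dw| .
\]

A totally geodesic isometric immersion has $\nabla Du=0$ and $W=1$. It is
$p$-harmonic for every $p$ and gives equality in Theorem~\ref{main}. If $p=m$
and $M=S^m$, precomposition with a M\"obius transformation preserves both the
equation and the energy. The resulting maps have
\begin{equation}\label{moeb}
  W(x)=\frac1{b_0+\ip bx},\qquad b\in\R^{m+1},\quad b_0=\sqrt{1+|b|^2},
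\end{equation}
and every $b$ occurs. Comparing the points $x$ and $-x$, we see that
\begin{equation}\label{unbal}
  \int_{S^m}W^m\ip bx<0\qquad\mbox{if }b\ne0 .
\end{equation}
As $|b|\to\infty$, the energy concentrates in a point, and $\|W\|_s\to0$ for
all $s<m$. Hence for $p=m$ there is no gap at all in a weaker Lebesgue norm.

For every conformal immersion, the transformation law of the Levi-Civita
connection shows that the part of $h_{ij}$ tangential to the image is
\begin{equation}\label{conf}
  h_{ij}^\top=\frac1w(w_iu_j+w_ju_i)-\delta_{ij}\zeta ,
\end{equation}
while the normal part is the second fundamental form of the image. For the
maps \eqref{moeb}, this gives $|\nabla Du|^2=(3-\frac2m)|Dw|^2$. But the best
constant $c$ in a general inequality $|\nabla Du|^2\ge c|Dw|^2$ is at most $2$,
see \cite{GMM}. For $m\ge3$, such an inequality therefore loses something on
maps for which we cannot afford any loss. This is why we keep track of $\zeta$.

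\section{An improved Kato inequality and the Bochner formula}\label{s:kato}

Let $u$ be $p$-harmonic. On $M_+$, the definition of $w$ and the equation give
\begin{equation}\label{basic}
  \sum_j\ip{h_{ij}}{u_j}=ww_i,\qquad \tau:=\sum_ih_{ii}=-(p-2)\zeta .
\end{equation}
We compare $\nabla Du$ with tensors modelled on \eqref{conf}.

\begin{lemma}[Kato inequality with two terms]\label{kato}
  For $a\in\R$, let $c:=\frac{p-2+2a}m$ and
  \[ T_{ij}:=\frac aw(w_iu_j+w_ju_i)-c\,\delta_{ij}\zeta . \]
  Then on $M_+$ we have
  \[
  |\nabla Du|^2=|\nabla Du-T|^2+2a(2-a)|Dw|^2+(mc^2-2a^2)|\zeta|^2 .
  \]
\end{lemma}

{\bf Proof.} From \eqref{basic} and the symmetry of $h_{ij}$, we get
\[
  \ip{\nabla Du}T=2a|Dw|^2+c(p-2)|\zeta|^2 ,
\]
and expanding the square gives
\[
  |T|^2=2a^2(|Dw|^2+|\zeta|^2)-4ac|\zeta|^2+mc^2|\zeta|^2 .
\]
Insert both into $|\nabla Du|^2=|\nabla Du-T|^2+2\ip{\nabla Du}T-|T|^2$, and
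use $2c(p-2)+4ac=2mc^2$.\qed

Let $G$ be the symmetric matrix $G_{ij}:=\ip{u_i}{u_j}$, and let
$G^\circ:=G-W^2I$ be its trace-free part. The terms that we are going to
discard are
\begin{align*}
  \DD:={}&|\nabla Du-T|^2+|G^\circ|^2+\ip{\Ric_M-(m-1)I}G\\
  &+\sum_{i,j}\Big(|u_i\wedge u_j|^2-\ip{R^N(u_i,u_j)u_j}{u_i}\Big).
\end{align*}
This does not depend on the basis, and by \eqref{curv} each summand is
nonnegative. From now on, integrands containing $\DD$ or derivatives of $w$
are understood to be $0$ outside $M_+$.

\begin{lemma}[weighted Bochner inequality]\label{boch}
  For $q>0$ and $a\in\R$, define
  \[
  \alpha:=q-2(1-a)^2,\qquad
  \beta:=\frac{(p-2+2a)^2}m-2a^2+(q-p)(p-2),
  \]
  and assume $\kappa:=\alpha+\min\{\beta,0\}>0$. Then
  \begin{equation}\label{B}
  \fint W^{q+2}\ge\fint\Big(W^q+\frac\kappa{m-1}W^{q-2}|DW|^2\Big)
  +\frac1{m(m-1)}\fint W^{q-2}\DD .
  \end{equation}
\end{lemma}

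{\bf Proof.} On $M_+$, consider the vector field $X$ with components
$X_i:=ww_i-\ip\tau{u_i}$. The Bochner formula of Eells and Sampson \cite{ES},
which is valid for all smooth maps, can be written as
\[
  \dv X=|\nabla Du|^2-|\tau|^2+\ip{\Ric_M}G
  -\sum_{i,j}\ip{R^N(u_i,u_j)u_j}{u_i}.
\]
By \eqref{basic}, we have $|\tau|^2=(p-2)^2|\zeta|^2$ and
\begin{equation}\label{sign}
  \ip X{Dw}=w\,(|Dw|^2+(p-2)|\zeta|^2)\ge0 .
\end{equation}
Moreover, $\sum_{i,j}|u_i\wedge u_j|^2=w^4-|G|^2=\frac{m-1}mw^4-|G^\circ|^2$.
Together with Lemma~\ref{kato}, this yields
\begin{align*}
  w^{2-q}\dv(w^{q-2}X)
  &=\alpha|Dw|^2+\beta|\zeta|^2+(m-1)w^2-\tfrac{m-1}mw^4+\DD\\
  &\ge\kappa|Dw|^2+(m-1)w^2-\tfrac{m-1}mw^4+\DD .
\end{align*}
Choose a smooth nondecreasing function $\chi$ that is $0$ on $[0,1]$ and $1$
on $[2,\infty)$. The field $\chi(w/\eps)w^{q-2}X$ is smooth and compactly
supported in $M_+$, so its divergence has integral $0$. The term involving
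$\chi'$ is nonnegative by \eqref{sign}. Therefore
\[
  \int\chi(w/\eps)\,w^{q-2}\Big(\kappa|Dw|^2+(m-1)w^2+\DD\Big)
  \le\frac{m-1}m\int w^{q+2}.
\]
We let $\eps\searrow0$, using monotone convergence, and divide by
$(m-1)m^{q/2}$ and by the volume of $M$.\qed

{\bf Remark.} The choice $a=1$, $q=p$ is admissible for every $p\ge2$. It
shows that $\int w^{p-2}|Dw|^2<\infty$, and that $\max W\ge1$ unless $u$ is
constant. The latter is the pointwise gap theorem.

\section{Exponents near $2$ and a result by Ilias}\label{s:sob}

If $m\ge3$ and $\Ric_M\ge m-1$, then by Ilias \cite{Il} all $v\in W^{1,2}(M)$
satisfy
\begin{equation}\label{sob}
  \|v\|_{2m/(m-2)}^2\le\fint\Big(v^2+\frac4{m(m-2)}|Dv|^2\Big).
\end{equation}
This already settles a part of Theorem~\ref{main}(ii). To pass over the zeros
of $W$, we note once and for all that $\max\{W,\eps\}$ is Lipschitz for every
$\eps>0$. Almost everywhere, its gradient is $DW$ on $\{W>\eps\}$ and $0$
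elsewhere.

\begin{proposition}[the gap for $p$ near $2$]\label{gap1}
  Assume \eqref{curv}, $m\ge4$, and $2\le p\le\frac{2m}{m-1}$. Then every
  nonconstant $p$-harmonic map has $\|W\|_m\ge1$. Equality implies
  $\DD\equiv0$ for a suitable $a$.
\end{proposition}

{\bf Proof.} Let $y:=\frac{p-1}{m-1}$, which lies between $y_0:=\frac1{m-1}$
and $y_1:=\frac{m+1}{(m-1)^2}$. In Lemma~\ref{boch}, we choose
$a:=\frac{1+y}2$ and $q:=2(m-2)y$. Then $p-2+2a=my$, and
\begin{align*}
  \alpha&=-\tfrac12y^2+(2m-3)y-\tfrac12,\\
  \beta&=(m^2-3m+\tfrac52)y^2-(2m-3)y+\tfrac12 .
\end{align*}
As a function of $y$, $\beta$ is convex, with
\[
  \beta(y_0)=\frac{m(2-m)}{2(m-1)^2}<0,\qquad
  \beta(y_1)=\frac{m^3(4-m)-m^2-10m+12}{2(m-1)^4}<0 .
\]
Hence $\kappa=\alpha+\beta=(m-1)(m-2)y^2$. By \eqref{B} and truncation,
$v:=W^{q/2}$ is in $W^{1,2}(M)$. Writing $A:=\fint(v^2+\frac1{m-2}|Dv|^2)>0$,
we obtain
\[
  A+\frac1{m(m-1)}\fint W^{q-2}\DD\le\fint W^2v^2
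  \le\|W\|_m^2\|v\|_{2m/(m-2)}^2\le\|W\|_m^2A .
\]
Here we have used \eqref{B}, H\"older's inequality, and finally \eqref{sob}
with $m\ge4$. Both assertions follow.\qed

\section{The gap for general $p$}\label{s:gn}

For $p=m\ge3$, the choice $a=1$, $q=m-1$ gives $\beta=0$, and \eqref{B}
becomes an equality for all standard maps. Nevertheless, the argument of the
previous section then only proves $\|W\|_m^2\ge1-(m-1)^{-2}$. We have to
replace the combination of H\"older's and Sobolev's inequalities by a single
sharp one.

We start in one variable. For real $r>1$, let
$d\mu_r:=c_r\sin^{r-1}t\,dt$, where $c_r$ makes this a probability measure on
$(0,\pi)$. The next lemma is a spherical form of the radial case of the
inequality in \cite{DD}; see Case \cite{Ca} for its place in conformal
geometry. We include a proof because $r$ need not be an integer. It is the
transport argument of Cordero-Erausquin, Nazaret, and Villani \cite{CNV},
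which was extended to weighted spaces in \cite{Ng}.

\begin{lemma}[Gagliardo-Nirenberg inequality in the model]\label{gn1}
  Let $f$ be locally absolutely continuous on $(0,\pi)$ and bounded between
  positive constants. Then
  \[
  \int f^{r+1}d\mu_r\le\Big(\int f^rd\mu_r\Big)^{2/r}
  \int(f^{r-1}+f^{r-3}f'^2)\,d\mu_r .
  \]
\end{lemma}

{\bf Proof.} We may assume that the right-hand side is finite. Let
$s:=\tan\frac t2$, $U(s):=\frac2{1+s^2}$, and $d\nu:=c_rs^{r-1}ds$. Then
$U=1+\cos t$, $s^2U=1-\cos t$, $dt=U\,ds$, and $d\mu_r=U^rd\nu$. In particular,
\begin{equation}\label{mom}
  \int U^rd\nu=\int U^{r+1}d\nu=\int s^2U^{r+1}d\nu=1 .
\end{equation}
We claim that $F(s):=f(t)U(s)$ satisfies
\begin{equation}\label{flat}
  \int F^{r+1}d\nu\le\Big(\int F^rd\nu\Big)^{2/r}\int F^{r-3}F'^2\,d\nu .
\end{equation}
Both this inequality and the fact that $F/U$ lies between positive constants
are preserved when $F(s)$ is replaced by $\lambda_1F(\lambda_2s)$. In proving
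\eqref{flat}, we can therefore assume $\int F^rd\nu=\int F^{r+1}d\nu=1$.

Define an increasing $C^1$-bijection $\sigma$ of $(0,\infty)$ by
\[
  \int_0^sF^{r+1}d\nu=\int_0^{\sigma(s)}U^{r+1}d\nu .
\]
Since $F$ and $U$ are comparable, so are $\sigma(s)$ and $s$. Differentiating,
we find $J:=\sigma'(\sigma/s)^{r-1}=(F/U(\sigma))^{r+1}$. A change of variables
and the weighted inequality between geometric and arithmetic means give
\begin{align*}
  r+1&=(r+1)\int U(\sigma)^rJ\,d\nu=(r+1)\int F^rJ^{1/(r+1)}d\nu\\
  &\le\int F^r\Big(1+\sigma'+(r-1)\frac\sigma s\Big)d\nu
  =1-r\int F^{r-1}F'\sigma\,d\nu .
\end{align*}
The last step is an integration by parts, in which $F^rs^{r-1}\sigma$ vanishes
at $0$ and at $\infty$. By the Cauchy-Schwarz inequality,
\[
  1\le\int F^{r-3}F'^2\,d\nu\int F^{r+1}\sigma^2\,d\nu .
\]
The last integral equals $\int s^2U^{r+1}d\nu$, which is $1$ by \eqref{mom}.
This proves \eqref{flat}.

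In terms of $f$ and $t$, \eqref{flat} reads
\begin{multline*}
  \int(1+\cos t)f^{r+1}d\mu_r\le\Big(\int f^rd\mu_r\Big)^{2/r}\\
  \times\int f^{r-3}\Big((1+\cos t)f'^2-2ff'\sin t+(1-\cos t)f^2\Big)d\mu_r .
\end{multline*}
Applying this to $f(\pi-t)$ gives the same inequality for $f$ with the signs
of $\cos t$ and of the mixed term reversed. The sum of the two is the
assertion.\qed

Next, we transfer the inequality to $M$. Raising the dimension from $m$ to $r$
costs a factor $\frac{r-1}{m-1}$, and this is exactly the factor that
\eqref{B} will provide.

\begin{lemma}[Gagliardo-Nirenberg inequality on $M$]\label{gn2}
  Let $\Ric_M\ge m-1$ and $r\ge m$. Then every positive Lipschitz function $f$
  on $M$ satisfies
  \[
  \fint f^{r+1}\le\|f\|_r^2\fint\Big(f^{r-1}+\frac{r-1}{m-1}f^{r-3}|Df|^2\Big).
  \]
\end{lemma}

{\bf Proof.} Define $\theta:[0,\pi]\to[0,\pi]$ by
$\mu_m((0,\theta(t)))=\mu_r((0,t))$. We first show
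\begin{equation}\label{lip}
  \theta'^2\le\frac{r-1}{m-1},
\end{equation}
using a maximum principle argument as in Caffarelli's contraction theorem
\cite{Cf}. For $r=m$ there is nothing to prove. For $r>m$, we have
\[
  \theta'=\frac{c_r\sin^{r-1}t}{c_m\sin^{m-1}\theta}.
\]
Near $0$, $\theta$ is comparable to $t^{r/m}$, hence $\theta'\to0$ as $t\to0$,
and by symmetry also as $t\to\pi$. Thus $\theta'$ has an interior maximum. At
that point, $\theta''=0$, and differentiating $\log\theta'$ once and twice gives
\begin{align*}
  (m-1)\theta'\cot\theta&=(r-1)\cot t,\\
  (m-1)\theta'^2(1+\cot^2\theta)&\le(r-1)(1+\cot^2t).
\end{align*}
The first line implies $(m-1)\theta'^2\cot^2\theta\ge(r-1)\cot^2t$, and then
the second one implies \eqref{lip}.

Now let $v:=f^{(r-1)/2}$. We use the symmetrization of B\'erard and Meyer
\cite{BM}, which rests on the L\'evy-Gromov isoperimetric inequality. It
provides a nonincreasing, locally absolutely continuous function $v^*$ on
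$(0,\pi)$ whose distribution under $\mu_m$ is that of $v$ under the normalized
volume of $M$, and for which $\int({v^*}')^2d\mu_m\le\fint|Dv|^2$. The function
$\tilde v:=v^*\circ\theta$ has that same distribution under $\mu_r$, and by
\eqref{lip},
\[
  \int\tilde v'^2\,d\mu_r\le\frac{r-1}{m-1}\fint|Dv|^2 .
\]
Since $f^{r-3}|Df|^2=\frac4{(r-1)^2}|Dv|^2$, the assertion follows from
Lemma~\ref{gn1}, applied to $\tilde v^{2/(r-1)}$.\qed

\begin{proposition}[the gap for the remaining exponents]\label{gap2}
  Assume \eqref{curv}, and that either $p\ge m$ or $\frac{2m}{m-1}\le p\le m$.
  Let $r:=\max\{m,p\}$. Then every nonconstant $p$-harmonic map has
  $\|W\|_r\ge1$. Equality implies $\DD\equiv0$ for $a=1$.
\end{proposition}

{\bf Proof.} We use Lemma~\ref{boch} with $a:=1$ and $q:=r-1$. Then
$\alpha=r-1$ and
\[
  \beta=\frac{p^2}m-2+(r-1-p)(p-2)=
  \begin{cases}
    \frac pm(p-m)&\mbox{if }r=p,\\[1mm]
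    (m-p)(\frac{m-1}mp-2)&\mbox{if }r=m.
  \end{cases}
\]
In both cases $\beta\ge0$, and hence $\kappa=r-1$. By \eqref{B}, the positive
number
\[
  A:=\fint\Big(W^{r-1}+\frac{r-1}{m-1}W^{r-3}|DW|^2\Big)
\]
is finite, and the first of the inequalities
\[
  A+\frac1{m(m-1)}\fint W^{r-3}\DD\le\fint W^{r+1}\le\|W\|_r^2A
\]
holds. The second one is Lemma~\ref{gn2} for $f=\max\{W,\eps\}$, in the limit
$\eps\searrow0$. This proves both assertions.\qed

\section{The case of equality}\label{s:eq}

We saw in Section~\ref{s:ex} that standard maps give equality. The converse
completes the proof of Theorem~\ref{main}.

\begin{proposition}[rigidity]\label{equal}
  If equality holds in part (i) or (ii) of Theorem~\ref{main}, then $u$ is
  standard.
\end{proposition}

{\bf Proof.} By Propositions \ref{gap1} and \ref{gap2}, all four terms in
$\DD$ vanish on $M_+$, and we read off what this means there. From
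$G^\circ=0$, the map $u$ is a conformal immersion with induced metric $W^2g$,
where $g$ is the metric of $M$. From $\nabla Du=T$, the normal part of
$\nabla Du$ vanishes, so the image is totally geodesic. The remaining terms
show that $\Ric_M=m-1$, and that all planes tangent to the image have
curvature $1$ in $N$. By the Gauss equation, $W^2g$ has constant curvature $1$
on $M_+$.

Assume first that $p\ne m$. The trace of \eqref{conf} gives
$\tau=(2-m)\zeta$, while $\tau=(2-p)\zeta$ by \eqref{basic}. Thus $\zeta=0$,
and since $Du$ is injective, $Dw=0$ on $M_+$. As $w$ is continuous and $M$ is
connected, $W$ is constant on $M$. Then $\|W\|_r=1$ means $W\equiv1$, and $u$
is standard.

Now let $p=m\ge3$. On $M_+$, the metric $g$ is Einstein and locally
conformally flat, so it has constant curvature $1$, too. By Liouville's
theorem on conformal maps, $W$ is locally of the form \eqref{moeb}. Therefore
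$\varphi:=1/W$ satisfies
\begin{equation}\label{obata}
  \nabla^2\varphi=(b_0-\varphi)g
\end{equation}
on $M_+$, where $b_0=\varphi+\frac1m\Delta\varphi$ is locally constant. Along
a unit speed geodesic in $M_+$, we have $\varphi''=b_0-\varphi$, so $\varphi$
stays bounded. Hence no such geodesic can run into a zero of $W$, and
$M_+=M$.

It follows that $M=S^m/\Gamma$ for a group $\Gamma\subset O(m+1)$ acting
freely, and that the lift of $W$ to $S^m$ is given by \eqref{moeb}. If $b=0$,
then $u$ is isometric. If $b\ne0$, then $\Gamma$ fixes $b$ and must be trivial.
In that case, $W$ is the conformal factor of a M\"obius transformation $\phi$,
and $u\circ\phi^{-1}$ is a totally geodesic isometric immersion.\qed

\section{Bubbles and point singularities}\label{s:appl}

In this section and the next, $N$ is compact with $\sec_N\le1$.

\begin{proposition}[the first bubble energy]\label{bubble}
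  For $m\ge3$, every nonconstant $m$-harmonic map $v:\R^m\to N$ satisfies
  \[ \int_{\R^m}|Dv|^m\,dx\ge m^{m/2}|S^m| . \]
  For $N=S^k$ with $k\ge m$, the bound is attained.
\end{proposition}

{\bf Proof.} We can assume that the energy is finite. By conformal invariance,
$v$ may be viewed as an $m$-harmonic map on $S^m$ minus a point. Duzaar and
Fuchs \cite{DF} have shown that an isolated singularity of an $m$-harmonic map
with finite energy is removable. Now Theorem~\ref{main}(i) applies. Inverse
stereographic projection onto an equator gives equality.\qed

We now return to the regularity theory from which the method came. Let
$\Omega\subset\R^n$ be open, and let $u\in W^{1,p}(\Omega,N)$ minimize $E^p$
with respect to its boundary values. For $n-1\le p<n$, the following facts are
due to Hardt and Lin \cite{HL} and Luckhaus \cite{Lu}. The map $u$ is $C^1$
outside a discrete set. The quantity
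\[
  \Theta(x_0,\rho):=\rho^{p-n}\int_{B_\rho(x_0)}|Du|^p\,dx
\]
is nondecreasing in $\rho$. At a singular point $x_0$, the maps
$u(x_0+\rho\,\cdot\,)$ subconverge strongly in $W^{1,p}_{\rm loc}$ as
$\rho\searrow0$. The limits, called tangent maps, are nonconstant, radially
constant, and minimizing.

\begin{proposition}[the optimal threshold for regularity]\label{eps}
  Assume $p>2$ and $n-1\le p<n$, and let
  \[ \Theta_*:=\frac{(n-1)^{p/2}}{n-p}\,|S^{n-1}| . \]
  If $\Theta(x_0,\rho)<\Theta_*$ for some ball $B_\rho(x_0)\subset\Omega$,
  then the minimizer $u$ is $C^1$ near $x_0$. If
  $\lim_{\rho\searrow0}\Theta(x_0,\rho)=\Theta_*$, then every tangent map at
  $x_0$ has the form $\iota(x/|x|)$ with a totally geodesic isometric
  immersion $\iota:S^{n-1}\to N$.
\end{proposition}

{\bf Proof.} Let $x_0$ be singular, and let $u_\infty$ be a tangent map. Its
singular set is discrete and invariant under dilations, so its restriction
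$\iota$ to $S^{n-1}$ is a nonconstant $p$-harmonic map of class $C^1$. By
Theorem~\ref{main}(i) with $m=n-1$,
\[
  \lim_{\rho\searrow0}\Theta(x_0,\rho)=\int_{B_1}|Du_\infty|^p\,dx
  =\frac1{n-p}\int_{S^{n-1}}|D\iota|^p\ge\Theta_* .
\]
By monotonicity, this proves the first assertion. In case of equality, $\iota$
is standard. Moreover, $u_\infty$ is critical for variations of the domain.
Taking these along a constant vector field times a radial cut-off function, we
get $\int_{S^{n-1}}|D\iota|^p\,x=0$. By \eqref{unbal}, $\iota$ is
isometric.\qed

{\bf Remark.} The number $\Theta_*$ cannot be increased, because
$x/|x|:B^n\to S^{n-1}$ is minimizing for $n-1\le p<n$, see \cite{CG} and
\cite{HLW}.

\section{Isolation of the lowest level}\label{s:iso}

From now on, $M=S^m$ with $m\ge3$. For a $p$-harmonic map, the stress tensor
$\Sigma:=w^pI-pw^{p-2}G$ is divergence free on $M_+$. It follows that
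\begin{equation}\label{stress}
  \int_{S^m}\ip\Sigma{\nabla\xi}=0
\end{equation}
for all smooth vector fields $\xi$. Indeed, we can test with $\chi(w/\eps)\xi$
as in Lemma~\ref{boch}, and the term involving $\chi'$ is $O(\eps^{p/2})$
because $\int w^{p-2}|Dw|^2<\infty$.

We need two well-known consequences. Taking for $\xi$ the gradient of a linear
function, we see that for $p\ne m$ the map is {\em balanced}, which means
\begin{equation}\label{bal}
  \int_{S^m}w^p\,x=0 .
\end{equation}
For $p=m$, this can be achieved by precomposing with a M\"obius
transformation, by Hersch's argument \cite{He}. Next, let $d$ be the distance
from a point, and let $e(\rho):=\int_{\{d<\rho\}}w^p$. Choose
$\xi=\eta(d)\sin d\,Dd$, with $\eta$ approximating the characteristic function
of $[0,\rho]$. For $p\le m$, \eqref{stress} then gives
\[
  (m-p)\cos\rho\;e(\rho)\le(m-p)\int_{\{d<\rho\}}w^p\cos d\le\sin\rho\;e'(\rho).
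\]
Hence
\begin{equation}\label{mono}
  (\sin\rho)^{p-m}e(\rho)\quad\mbox{is nondecreasing on }(0,\tfrac\pi2),
\end{equation}
which is trivially true also for $p>m$.

Finally, we use the interior $C^{1,\gamma}$-estimate for the $p$-Laplace system
with bounded right-hand side, see \cite{To}, \cite{HL}. Its constants are
uniform for $p$ in compact subsets of $[2,\infty)$. Applied in stereographic
coordinates, it shows that $p$-harmonic maps with bounded gradients are
precompact in $C^1$, and locally the same is true for their rescalings.

\begin{lemma}[compactness below twice the gap]\label{comp}
  Let $p_j\to p_0\ge m$, and let $u_j:S^m\to N$ be balanced $p_j$-harmonic maps
  with $\limsup\fint W_j^{p_j}<2$, where $W_j:=|Du_j|/\sqrt m$. Then a
  subsequence converges in $C^1$.
\end{lemma}

{\bf Proof.} It suffices to bound $L_j:=\max|Du_j|=|Du_j(x_j)|$. Assume
$L_j\to\infty$ along a subsequence. We can also assume that $x_j\to x_0$, and
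that $W_j^{p_j}$ times normalized volume converges to a measure $\lambda$. This
measure has mass $<2$, and $\int x\,d\lambda=0$ by \eqref{bal}.

Rescale $u_j$ by the factor $L_j$ in stereographic coordinates centered at
$x_j$. A subsequence converges in $C^1_{\rm loc}$ to a nonconstant
$p_0$-harmonic map $v:\R^m\to N$. For all $R>0$ and $\rho\in(0,\frac\pi2)$, we
apply \eqref{mono} to the radii $R/L_j$ and $\rho$, and get in the limit
\[
  R^{p_0-m}\int_{B_R}|Dv|^{p_0}\,dx
  \le(\sin\rho)^{p_0-m}\,m^{p_0/2}|S^m|\;\lambda\big(\overline{B_\rho(x_0)}\big).
\]
If $p_0>m$, this is impossible for large $R$. If $p_0=m$, we let $R\to\infty$
and $\rho\searrow0$, and Proposition~\ref{bubble} gives
$\lambda(\{x_0\})\ge1$. The rest of the sphere then has mass $<1$. Hence
$\int\ip{x_0}x\,d\lambda>0$, which is again a contradiction.\qed

{\bf Proof of Theorem \ref{iso}.} If the theorem fails, there are $p_j\to p_0$
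and nonconstant, nonstandard $p_j$-harmonic maps $u_j:S^m\to S^k$ with
$\limsup\fint W_j^{p_j}\le1$. We may take them to be balanced. By
Lemma~\ref{comp}, a subsequence converges in $C^1$ to a balanced
$p_0$-harmonic map, which is nonconstant because $\max W_j\ge1$. By
Theorem~\ref{main} and \eqref{unbal}, the limit is the equator
$\iota(x):=(x,0)$, up to an element of $O(k+1)$.

We replace $u_j$ by $O_ju_j$, where $O_j\in O(k+1)$ minimizes
$\|O_ju_j-\iota\|_2$. Then $u_j\to\iota$ in $C^1$, and the $\R^{k+1}$-valued
functions
\[
  Y_j:=\frac{u_j-\iota}{\|u_j-\iota\|_{W^{1,2}}}
\]
are $L^2$-orthogonal to $\Lambda\iota$ for all $\Lambda\in so(k+1)$. A
subsequence converges, weakly in $W^{1,2}$ and strongly in $L^2$, to some $Y$
with the same property. From $2\ip{Y_j}\iota=-\ip{Y_j}{u_j-\iota}$, we infer
$\ip Y\iota=0$.

Both $u_j$ and $\iota$ solve $-\dv(|Du|^{p_j-2}Du)=|Du|^{p_j}u$. We subtract
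the two equations and expand around $\iota$, where $|D\iota|^2=m$. Due to the
$C^1$-convergence, this gives
\begin{multline}\label{lin}
  \Big|\int\ip{DY_j}{D\psi}+\frac{p_0-2}m\ip{D\iota}{DY_j}\ip{D\iota}{D\psi}\\
  -m\ip{Y_j}\psi-p_0\ip{D\iota}{DY_j}\ip\iota\psi\Big|
  \le o(1)\|\psi\|_{W^{1,2}}
\end{multline}
for all $\psi\in W^{1,2}(S^m,\R^{k+1})$. If $Y$ were $0$, the choice
$\psi=Y_j$ would show $Y_j\to0$ in $W^{1,2}$, against the normalization. Hence
$Y\ne0$.

Write $Y=(V,f)$, where $V$ is a tangent vector field on $S^m$, and $f$ takes
values in $\R^{k-m}$. In the limit, \eqref{lin} gives $-\Delta f=mf$, so $f$ is
the restriction of a linear map. The choice $\psi=(V,0)$ gives
\begin{align*}
  0&=\int|\nabla V|^2-(m-1)|V|^2+\frac{p_0-2}m(\dv V)^2\\
  &=\int2|(\sym\nabla V)^\circ|^2+\frac{p_0-m}m(\dv V)^2 .
\end{align*}
Here we have used
$\int\sum_{i,j}\nabla_iV_j\nabla_jV_i=\int(\dv V)^2-(m-1)|V|^2$. Thus $V$ is a
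conformal Killing field, $V=\Lambda_0x+b-\ip bx\,x$ with
$\Lambda_0\in so(m+1)$ and $b\in\R^{m+1}$.

Expanding \eqref{bal} around $\iota$ in the same way, we find
$\int(\dv V)\,x=0$. Since $\dv V=-m\ip bx$, this means $b=0$. But then
$Y=\Lambda\iota$ for some $\Lambda\in so(k+1)$, and orthogonality forces
$Y=0$. This contradiction proves the theorem.\qed

\end{document}
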